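\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Problem,sibling=theorem]{problem}
\newcommand{\F}{\mathcal{F}}
\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of the tight lower bound for distance query reconstruction of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many distances must we ask for in order to learn a hidden tree on $n$ known vertices? Bastide and Groenland proved that, for trees of maximum degree $\Delta+1$ and $n$ large enough, randomised algorithms need $\frac1{50}\Delta n\log_\Delta n$ queries in expectation, which is optimal up to a constant factor.

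We give a short proof of their theorem by linear algebra. Each run of an algorithm defines a polynomial with one factor per query, and the polynomials of successful runs are linearly independent. The proof works for all $n\geq\Delta^{24}$ and also covers algorithms that may err.
\end{abstract}

\section{Introduction}

In the distance query model, which goes back to work on network discovery \cite{Beerliova}, an algorithm is shown the vertices of a connected graph but not its edges. It may repeatedly choose two vertices and be told their distance, and it has to determine the edges from as few answers as possible. Without a bound on the degrees, $\Omega(n^2)$ queries can be necessary even for $n$-vertex trees \cite{RS}.

For trees of bounded degree, Kannan, Mathieu and Zhou \cite{KMZ} obtained the lower bound $\Omega(n\log n/\log\log n)$ by noting that, in a shallow tree, an answer has only $O(\log\log n)$ bits. Bastide and Groenland \cite{BG} showed that the correct order for maximum degree $\Delta+1$ is $\Delta n\log_\Delta n$. We give a new proof of their main theorem, the lower bound \cite[Theorem~1.1]{BG}, in the following form.

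\begin{restatable}{theorem}{mainthm}
\label{thm:main}
For all integers $\Delta\geq2$ and $n\geq\Delta^{24}$, every randomised algorithm that reconstructs $n$-vertex trees of maximum degree $\Delta+1$ has query complexity at least $\frac1{50}\Delta n\log_\Delta n$.
\end{restatable}

In \cite{BG}, the same conclusion is stated for $n=2c\Delta^k$ with $c\in[1,\Delta)$ and $k\geq50(c\ln c+3)$. Every such $n$ is at least $\Delta^{150}$, so Theorem~\ref{thm:main} contains their result. Our proof also shows that an algorithm which stays within this number of queries has an exponentially small chance of success on some tree.

\paragraph{Previous work}
The proof in \cite{BG} passes from distances to a `word oracle' for functions, and from there to a `coordinate oracle' for which only negative answers are charged. It follows the conditional distribution of a uniformly random function through the run, compares the answers with independent Bernoulli variables and applies a Chernoff bound. A further step transfers the result to balanced functions, which are the ones that come from trees. We know of no other proof of the theorem. For deterministic algorithms and queries between leaves, a bound of the same order is due to King, Zhang and Zhou \cite{KZZ}.

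Recent progress has been on the algorithmic side. Kaudan and Nayyeri \cite{KN} reconstruct graphs of bounded degree and bounded treelength with $O(n\log n)$ queries, and Buraczewski and Gawrychowski \cite{BuG} reconstruct all graphs of bounded degree with $n^{4/3+o(1)}$ queries in expectation. For both classes, they cite the bound of \cite{BG} as the benchmark from below.

\paragraph{Lower bound technique}
We hang the vertices below a fixed complete $\Delta$-ary tree of depth $k\approx\log_\Delta n$. The position of a vertex is a word of $k$ letters, so the hidden tree is a point of $\mathbb{R}^D$ with $D\approx nk$, and there are roughly $\Delta^D$ candidates. If the paths from the root to $u$ and $v$ separate, then some letter of $u$ differs from the corresponding letter of $v$. The difference of these two letters is a polynomial of degree at most one, and it vanishes on every candidate in which $u$ and $v$ are closer. Multiplying these polynomials over a run shows that $q$ queries identify at most $\binom{q+D}{D}$ candidates. Comparing this with $\Delta^D$ gives $q=\Omega(\Delta D)$.

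This replaces both auxiliary oracles, the analysis of conditional distributions, the concentration bound and the transfer to balanced functions. The only facts we need are the dimension of a space of polynomials, the binomial theorem and $m!\geq(m/e)^m$.

Several ingredients come from earlier work. The complete $\Delta$-ary tree and the reading of distances as common prefixes are from \cite{BG}. Paths assembled from one permutation per level appear in a lower bound of Mathieu and Zhou for approximate reconstruction \cite[Appendix~C]{MZ}. Proving that products of non-vanishing polynomials are linearly independent is the method by which R\'onyai, Babai and Ganapathy \cite{RBG} count zero-patterns. What we add is the observation that this method applies to adaptive distance queries, with a single linear factor per query, once the runs are ordered lexicographically.

\paragraph{Roadmap}
Section~\ref{sec:prel} fixes the model. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:trees} to~\ref{sec:deduce}. Section~\ref{sec:further} records some by-products, and Section~\ref{sec:open} lists two open problems.

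\section{Preliminaries}
\label{sec:prel}

We write $[m]=\{1,\dots,m\}$, and $w_i$ for the $i$th letter of a word $w$. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and each vertex counts as one of its own ancestors.

\paragraph{Distance queries}
A \emph{deterministic algorithm} knows the vertex set $V$. At each step, depending only on the answers received so far, it either queries the distance between two vertices or stops and outputs a tree on $V$. It \emph{reconstructs} a class of trees if its output is correct on every input from the class. A \emph{randomised algorithm} reconstructing the class is a probability distribution over such algorithms. Its \emph{query complexity} is its expected number of queries on the worst input.

\paragraph{Polynomials}
The real polynomials of degree at most $q$ in $D$ variables form a vector space of dimension $\binom{q+D}{D}$, with the monomials as a basis.

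\section{Lower bound for randomised tree reconstruction}
\label{sec:lb}

\subsection{A family of trees}
\label{sec:trees}

Let $\Delta\geq2$, $k\geq1$ and $n\geq2\Delta^k$ be integers, and put $M=\Delta^k$. Let $B$ be the complete $\Delta$-ary tree of depth $k$. Its vertices are the words of length at most $k$ over $[\Delta]$, and the parent of a non-empty word is obtained by deleting the last letter. Note that $|V(B)|<2M\leq n$. Let $A$ be a set of $N=n-|V(B)|$ further vertices, and split it into \emph{rows} $A_1,A_2,\dots$ of size $M$, where the last row may be smaller.

Let $\F$ be the set of maps $f\colon A\to[\Delta]^k$ that are injective on each row. For $f\in\F$, we obtain the tree $T_f$ from $B$ by hanging from each $b\in[\Delta]^k$ a path through the vertices of $f^{-1}(b)$, in the order of their rows (see Figure~\ref{fig:tree}). This tree has $n$ vertices and maximum degree at most $\Delta+1$, with equality if $k\geq2$. We write $d_f$ for its distance function.

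\begin{figure}[ht]
\centering
\begin{tikzpicture}[level distance=9mm,
  level 1/.style={sibling distance=48mm},
  level 2/.style={sibling distance=24mm}]
\node {$\varepsilon$}
  child {node {$1$}
    child {node {$11$} child {node {$a_3$} child {node {$a_6$}}}}
    child {node {$12$} child {node {$a_1$}}}}
  child {node {$2$}
    child {node {$21$} child {node {$a_4$} child {node {$a_5$}}}}
    child {node {$22$} child {node {$a_2$}}}};
\end{tikzpicture}
\caption{A tree $T_f$ for $\Delta=k=2$, with rows $\{a_1,\dots,a_4\}$ and $\{a_5,a_6\}$. In any tree $T_g$ where $a_5$ and $a_2$ are closer than they are here, $g(a_5)_2-g(a_2)_2=0$.}
\label{fig:tree}
\end{figure}

Each row of size $M$ has exactly one vertex on each path, so the vertices of $A_j$ have depth $k+j$. Hence \emph{the depth $h(v)$ of a vertex $v$ does not depend on $f$}. If we set $f(w)=w$ for $w\in V(B)$, then for every vertex $v$ and every $i\leq\min(k,h(v))$, the ancestor of $v$ at depth $i$ in $T_f$ is the word $f(v)_1\cdots f(v)_i$. In particular, distinct maps give distinct trees.

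Put $D=Nk$. We regard each $f\in\F$ as the point $(f(a)_i)_{a\in A,\,i\in[k]}$ of $\mathbb{R}^D$. A row of size $r$ has $M(M-1)\cdots(M-r+1)\geq(M!)^{r/M}\geq(M/e)^r$ injections into $[\Delta]^k$, and so
\begin{equation}
\label{eq:count}
|\F|\geq(M/e)^N=\Delta^De^{-N}.
\end{equation}

\subsection{Counting the trees that an algorithm can identify}
\label{sec:key}

\begin{lemma}
\label{lem:key}
Fix a deterministic algorithm and an integer $q\geq0$. Let $S$ be the set of $f\in\F$ such that, on input $T_f$, the algorithm outputs $T_f$ after at most $q$ queries. Then $|S|\leq\binom{q+D}{D}$.
\end{lemma}

\begin{proof}
We first attach a polynomial to a single query.

\begin{claim}
\label{cl:linear}
For every $f\in\F$ and all vertices $u,v$, there is a polynomial $\ell$ of degree at most $1$ on $\mathbb{R}^D$ such that $\ell(f)\neq0$, and $\ell(g)=0$ for all $g\in\F$ with $d_g(u,v)<d_f(u,v)$.
\end{claim}

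\begin{proof}
Let $z$ be the deepest common ancestor of $u$ and $v$ in $T_f$, so that $d_f(u,v)=h(u)+h(v)-2h(z)$. Since depths are fixed, $d_g(u,v)<d_f(u,v)$ means that $u$ and $v$ have a common ancestor at depth $i=h(z)+1$ in $T_g$. If $z\in\{u,v\}$, then this is impossible and we take $\ell=1$.

Otherwise, $u$ and $v$ descend from different children of $z$ in $T_f$. Only vertices of depth less than $k$ have more than one child, so $i\leq k$ and $f(u)_i\neq f(v)_i$. We take
\[
\ell(g)=g(u)_i-g(v)_i,
\]
in which each term is either a coordinate of $g$ or a constant. Then $\ell(f)\neq0$, and $\ell(g)=0$ whenever $u$ and $v$ have the same ancestor at depth $i$ in $T_g$.
\end{proof}

For $f\in S$, apply the claim to $f$ and each query made on input $T_f$, and let $P_f$ be the product of the resulting polynomials. Then $P_f$ has degree at most $q$ and $P_f(f)\neq0$.

Distinct $f,g\in S$ lead to different outputs, so there is a first step at which their runs differ. At that step, both runs make the same query and receive different answers. Write $g\prec f$ if $g$ receives the smaller one. This is the lexicographic order on the sequences of answers, so it is a total order on $S$. If $g\prec f$, then the factor of $P_f$ belonging to that step vanishes at $g$, and thus $P_f(g)=0$.

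The matrix $(P_f(g))_{f,g\in S}$ is therefore triangular with non-zero diagonal. So the polynomials $P_f$ are linearly independent, and there are at most $\binom{q+D}{D}$ of them.
\end{proof}

\subsection{Deducing the lower bound}
\label{sec:deduce}

It remains to choose $k$ and $q$.

\mainthm*

\begin{proof}
Take $k=\lfloor\log_\Delta n\rfloor-3$. Then $2\Delta^k\leq n/4$, so $N\geq\frac34n$. Also $k-8\geq\log_\Delta n-12\geq\frac12\log_\Delta n$. Let $q=\lfloor x\rfloor$, where
\[
x=\tfrac1{16}\Delta N(k-8)\geq\tfrac3{128}\Delta n\log_\Delta n.
\]
The binomial theorem gives $\binom{q+D}{D}(\Delta/4)^q\leq(1+\Delta/4)^{q+D}$. Using $1+\Delta/4\leq\frac34\Delta\leq e^{-1/4}\Delta$ and $4q/\Delta\leq D/4-2N$, and then \eqref{eq:count}, we find
\begin{equation}
\label{eq:binom}
\binom{q+D}{D}\leq\Bigl(1+\frac\Delta4\Bigr)^{D}\Bigl(1+\frac4\Delta\Bigr)^{q}\leq\Delta^De^{-D/4+4q/\Delta}\leq\Delta^De^{-2N}\leq e^{-N}|\F|.
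\end{equation}
By Lemma~\ref{lem:key}, every deterministic algorithm finishes correctly within $q$ queries on at most an $e^{-N}$ fraction of the trees $T_f$. Averaging over the distribution of a randomised algorithm (the easy direction of Yao's principle \cite{Yao}), we obtain a tree $T_f$ on which it does so with probability at most $e^{-N}$. Its expected number of queries on this tree is at least
\[
(1-e^{-N})\,x\geq\tfrac9{10}\cdot\tfrac3{128}\,\Delta n\log_\Delta n\geq\tfrac1{50}\Delta n\log_\Delta n.\qedhere
\]
\end{proof}

\subsection{Other ranges and related models}
\label{sec:further}

\paragraph{Algorithms that may err}
Lemma~\ref{lem:key} does not assume that the algorithm is always correct. So for $n\geq\Delta^{24}$, the proof above shows that any distribution over algorithms making at most $\frac1{50}\Delta n\log_\Delta n$ queries succeeds with probability at most $e^{-3n/4}$ on some tree $T_f$.

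\paragraph{Weaker oracles}
The lower bound holds even if the input is promised to be one of the trees $T_f$. In these trees, $u$ is an ancestor of $v$ if and only if $d_f(u,v)=h(v)-h(u)$, and three distances decide whether one vertex lies on the path between two others. As in \cite{BG}, Theorem~\ref{thm:main} thus carries over to ancestor queries, and to betweenness queries with the constant $\frac1{150}$.

\paragraph{Large degrees}
Another estimate of the binomial coefficient allows $\Delta$ to be linear in $n$, and gives a better constant for large $\Delta$.

\begin{corollary}
\label{cor:large}
Let $Q(n,\Delta)$ be the least query complexity of a randomised algorithm that reconstructs $n$-vertex trees of maximum degree at most $\Delta+1$.
\begin{enumerate}
\item There is an absolute constant $\alpha>0$ such that $Q(n,\Delta)\geq\alpha\Delta n\log_\Delta n$ for all $\Delta\geq2$ and $n\geq4\Delta$.
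\item If both $\Delta$ and $\log_\Delta n$ tend to infinity, then $Q(n,\Delta)\geq(\frac1e-o(1))\Delta n\log_\Delta n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $k\geq1$ satisfy $2\Delta^k\leq n$, and suppose that $x=(\Delta e^{-1-2/k}-1)D$ is non-negative. For $q=\lfloor x\rfloor$, we have
\[
\binom{q+D}{D}\leq\Bigl(\frac{e(q+D)}{D}\Bigr)^D\leq\Delta^De^{-2N}\leq e^{-N}|\F|.
\]
With this in place of \eqref{eq:binom}, the same averaging gives
\begin{equation}
\label{eq:large}
Q(n,\Delta)\geq(1-e^{-N})(\Delta e^{-1-2/k}-1)Nk.
\end{equation}
For the second statement, take $k=\lfloor\log_\Delta n\rfloor-1$, so that $N\geq(1-2/\Delta)n$.

For the first statement with $\Delta\geq50$, take the largest $k$ with $4\Delta^k\leq n$. Then $N\geq n/2$, $\log_\Delta n\leq k+2\leq3k$ and $\Delta e^{-1-2/k}-1\geq\Delta/50$, so \eqref{eq:large} gives $Q(n,\Delta)\geq\frac1{600}\Delta n\log_\Delta n$. For $\Delta<50$, Theorem~\ref{thm:main} covers all but finitely many pairs $(n,\Delta)$, and each of the remaining pairs has $Q(n,\Delta)\geq1$.
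\end{proof}

\section{Open problems}
\label{sec:open}

When $\Delta$ and $\log_\Delta n$ both tend to infinity, the randomised algorithm for trees in \cite{BG} uses $(\frac12+o(1))\Delta n\log_\Delta n$ queries in expectation. Corollary~\ref{cor:large} comes within a factor $e/2$ of this.

\begin{problem}
Is $Q(n,\Delta)=(\frac12+o(1))\Delta n\log_\Delta n$ in this regime?
\end{problem}

For general graphs of bounded degree, a wide gap remains between $\Omega(n\log n)$ and the bound $n^{4/3+o(1)}$ of \cite{BuG}. There are only $2^{O(n\log n)}$ such graphs. A better lower bound by counting would therefore need a family in which a query reveals $o(1)$ bits on average.

\begin{problem}
Is there a fixed $\Delta$ for which reconstructing connected $n$-vertex graphs of maximum degree $\Delta$ takes $\omega(n\log n)$ distance queries?
\end{problem}

\end{document}
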